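\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,stmaryrd}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fct}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{qst}[thm]{Question}
\renewcommand{\theenumi}{\roman{enumi}}

\newcommand{\eps}{\varepsilon}
\newcommand{\ra}{\mathbf{a}}
\newcommand{\rb}{\mathbf{b}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\Ex}[1]{E\llbracket #1\rrbracket}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}

\title{On the length of ladders in randomisations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the optimal quantitative form of the theorem that randomisation
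preserves stability, for classical as well as metric theories.
\begin{enumerate}
\item Let $w_\ell$ be the largest margin of a tree of height $\ell$ for a
formula or its transpose. Then every ladder of length $2^h$ for the
randomised formula has gap $O\bigl((w_1+\dots+w_h)/h\bigr)$. This is optimal
for every sequence $(w_\ell)$.
\item For classical formulae whose two Shelah $2$-ranks are at most $r$, the
greatest possible length of an $\eps$-ladder in the randomisation is
$\exp\Theta(r/\eps)$.
\item For each non degenerate stable classical formula, this length is
$\exp\bigl((\kappa+o(1))/\eps\bigr)$, where $0<\kappa<\infty$ is given by a
Hilbert transform.
\end{enumerate}
\end{abstract}

\maketitle

\section*{Introduction}

The models of the randomisation $T^R$ of a theory $T$ are spaces of random
elements of models of $T$. Each formula $\varphi(x,y)$ gives rise to a
formula $\Ex{\varphi}$ of $T^R$, its expectation. Ben Yaacov and Keisler
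\cite{BK} proved that $T^R$ is stable when $T$ is a stable classical theory.
Ben Yaacov \cite{BY} extended the construction to metric theories and proved
in that generality that $\Ex{\varphi}$ is stable whenever $\varphi$ is. An
extension to affine logic is due to Ben Yaacov and Ibarluc\'ia \cite{BI}.

This theorem has a finite content. An \emph{$\eps$-ladder} of length $n$ for
a real valued formula $\psi$ is a sequence $(a_i,b_i)_{i<n}$ such that
$\psi(a_i,b_j)\geq\psi(a_j,b_i)+\eps$ whenever $i<j$. Stability of
$\Ex{\varphi}$ means that for every $\eps>0$ its $\eps$-ladders have a
greatest length $N_\varphi(\eps)$. The proofs in \cite{BK,BY} go through
definability of types and do not estimate this number. D'Elb\'ee and Gannon
\cite{DG} treat the special case of products of Keisler measures and leave
the analysis of the bounds open.

Quantitative preservation results, based on the theory of online learning,
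were obtained by Anderson and Benedikt \cite{AB} and by Khanaki and
Pourmahdian \cite{KP}. Consider a classical formula of Shelah $2$-rank (or
Littlestone dimension) $d$. Its sequential Rademacher average over $h$ steps
is $O(\sqrt{dh})$ by Alon et al.\ \cite{A+}, and such averages do not
increase under expectation. This bounds the length of ladders with a fixed
threshold by $\exp O(d/\eps^2)$, the best general bound we have been able to
extract from the literature. The argument really bounds the height of trees,
and for trees the exponent $2$ is already needed in probability algebras. For
ladders in a Hilbert space, on the other hand, the correct order is
$\exp\Theta(1/\eps)$. This goes back to the work of Kwapie\'n and
Pe\l{}czy\'nski on the triangular projection \cite{KwP}; see Srinivasan and
Yehudayoff \cite{SY} for a sharp constant. Those proofs rest on Hilbert's
inequality, and so require the formula to factor through a Hilbert space.

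We show here that the same order of growth holds for every stable classical
formula, and we find the corresponding law for metric formulae. Let $w_\ell$
be the largest margin of a tree of height $\ell$ for $\varphi$ or for its
transpose. Our main result, Theorem~\ref{thm:Main}, says that if
$\Ex{\varphi}$ has an $\eps$-ladder of length $2^h$ then
\[
  \eps\leq C\,\frac{w_1+\dots+w_h}{h},
\]
with $C$ an absolute constant. Since $\varphi$ is stable precisely when
$w_\ell\to0$, this contains the preservation theorem. For every prescribed
sequence of margins, only the value of $C$ can be improved. In the classical
case we obtain the optimal bound $\exp O(r/\eps)$, where $r$ is the larger of
the $2$-ranks of $\varphi$ and of its transpose, and we also identify the
limit of $\eps\log N_\varphi(\eps)$. If only one of the two ranks, say $d$,
is to be used, we obtain $\exp O\bigl((d/\eps)\log(2/\eps)\bigr)$. We do not
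know whether the logarithm in this last variant is necessary.

Section~\ref{sec:Martingales} proves an inequality for pairs of measure
valued martingales, and involves no logic. In Section~\ref{sec:Ladders} we
deduce the main theorem and show that it is optimal.
Section~\ref{sec:Rate} gives the exact asymptotics for an individual formula,
and Section~\ref{sec:OneRank} the bound in terms of a single rank.
Logarithms are natural, and we make no effort to optimise constants.

\section{Ranks and martingales}
\label{sec:Martingales}

\subsection{Ranks}

Let $X,Y$ be non empty sets and let $f\colon X\times Y\to[0,1]$.

\begin{dfn}
Let $\delta>0$ and $V\subseteq X$. We set $R_\delta(\emptyset)=-1$, and
$R_\delta(V)\geq0$ if $V\neq\emptyset$. We say that $R_\delta(V)\geq\ell+1$
if for some $y\in Y$ and $\theta\in\mathbb R$ both sets
\[
  \{x\in V: f(x,y)\leq\theta\},\qquad \{x\in V: f(x,y)\geq\theta+\delta\}
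\]
have rank at least $\ell$. Let $d(\delta)=R_\delta(X)$, let $d^*(\delta)$ be
the same quantity with the roles of $X$ and $Y$ exchanged, and let
$r(\delta)=\max\bigl(d(\delta),d^*(\delta)\bigr)$. Finally, with
$\sup\emptyset=0$, let
\[
  w_\ell=\sup\{\delta>0: r(\delta)\geq\ell\},\qquad
  W_h=w_1+\dots+w_h=\int_0^1\min\bigl(r(\delta),h\bigr)\,d\delta .
\]
For a formula $\varphi(x,y)$ in a theory $T$, each of these quantities
denotes the supremum of its values over the models of $T$.
\end{dfn}

Unwinding the definition, $d(\delta)\geq\ell$ asserts the existence of a
binary tree of height $\ell$ with margin $\delta$. Up to the normalisation of
$\delta$, the number $d(\delta)$ is the sequential fat-shattering dimension
of \cite{RST}. A formula is stable if and only if $w_\ell\to0$ (see
\cite{BU} for local stability and \cite{CT} for the passage between trees and
ladders). For a classical formula, $d$, $d^*$ and $r$ do not depend on
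$\delta\in(0,1]$, and $W_h=\min(r,h)$.

Ranks can only decrease when $X$ or $Y$ is replaced with a subset. Changing
one argument of $f$ changes its value by at most $w_1$, so any two values of
$f$ differ by at most $2w_1$.

\subsection{Filtrations}

For the rest of this section $X$ and $Y$ are finite and $h\geq1$. We index
objects by the tree of words $u$ of length $|u|\leq h$ in the letters
$0,1,2,3$. A node $u$ is \emph{inner} if $|u|<h$. Its children are denoted by
$ui$ and its parent by $u^-$. Given numbers $c_u$ indexed by the inner nodes,
we write
\[
  \Sigma[c_u]=\sum_{|u|<h}4^{-|u|}c_u
\]
for their expected sum along a random branch. Thus $\Sigma[1]=h$.

\begin{dfn}
A \emph{martingale} on $X$, of height $h$, is a family $\mu=(\mu_u)$ of
probability measures on $X$ such that $\mu_u=\frac14\sum_i\mu_{ui}$ at every
inner node. We write $\alpha_{ui}=d\mu_{ui}/d\mu_u-1$.

A \emph{filtration} is a family $\cP=(\cP_u)$ of partitions of $X$, indexed
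by the inner nodes, such that $\cP_u$ refines $\cP_{u^-}$. When $u$ is the
root, $\cP_{u^-}$ stands for the trivial partition. Relative to $\mu$ we
define
\[
  \cost(\cP)=\Sigma\bigl[H_{\mu_u}(\cP_u\mid\cP_{u^-})\bigr],\qquad
  e_u(\cP)=\sum_{i<4}
  \bigl\|\bE_{\mu_u}[\alpha_{ui}\mid\cP_u]\bigr\|_{L^2(\mu_u)}^2,
\]
where $H$ denotes Shannon entropy.
\end{dfn}

The function $\alpha_{ui}$ has mean zero under $\mu_u$ and takes values in
$[-1,3]$, so $\|\alpha_{ui}\|_2^2\leq3$. By subadditivity and monotonicity of
conditional entropy, the cost of the node-wise common refinement of several
filtrations is at most the sum of their costs.

\begin{lem}
\label{lem:Entropy}
For every filtration, $\Sigma[e_u(\cP)]\leq32\cost(\cP)$.
\end{lem}
\begin{proof}
Let $P\in\cP_u$ have positive measure under $\mu_u$, and let
$t_i=\mu_{ui}(P)/\mu_u(P)$. These four numbers lie in $[0,4]$ and have
average $1$. On that interval $t\log t\geq(t-1)+(t-1)^2/8$, the second
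derivative of $t\log t$ being at least $1/4$. The contribution of $P$ to
$H_{\mu_u}(\cP_u)-\frac14\sum_iH_{\mu_{ui}}(\cP_u)$ is therefore
\[
  \frac{\mu_u(P)}4\sum_it_i\log t_i\geq\frac{\mu_u(P)}{32}\sum_i(t_i-1)^2 .
\]
The sum of the right hand side over $P$ is $e_u(\cP)/32$.

Let $A_t$ and $B_t$ be the averages of $H_{\mu_u}(\cP_u)$ and of
$H_{\mu_u}(\cP_{u^-})$, respectively, over $|u|=t$. Since $B_0=0\leq B_h$,
\[
  \tfrac1{32}\Sigma[e_u(\cP)]\leq\sum_{t<h}(A_t-B_{t+1})
  \leq\sum_{t<h}(A_t-B_t)=\cost(\cP).\qedhere
\]
\end{proof}

We next construct a filtration which approximates $f$ at every node, at a
cost independent of $h$. The approximating function is that of Littlestone's
standard optimal algorithm \cite{Li}, adapted to real values (compare
\cite{RST}). Splitting for as long as the rank drops is familiar from stable
regularity \cite{MS}.

\begin{lem}
\label{lem:Approx}
Let $\mu$ be a martingale on $X$, let $\delta>0$ and $0<\eta<1$. There are a
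filtration $\cP$ and functions $g_u\colon X\times Y\to[0,1]$, with
$g_u(x,\cdot)$ depending only on the $\cP_u$-class of $x$, such that:
\begin{enumerate}
\item $\cost(\cP)\leq d(\delta)\log(2e/\eta)$.
\item For every inner node $u$ and every $y$, we have
$g_u(x,y)-\delta<f(x,y)\leq g_u(x,y)$ for all $x$ outside a set of
$\mu_u$-measure at most $\eta$.
\item There are $p_u\geq0$ with $\Sigma[p_u]\leq d(\delta)$ such that
$\mu_u\{x: g_u(x,\cdot)\neq g_{u^-}(x,\cdot)\}\leq p_u$ for every inner node
$u$ other than the root.
\end{enumerate}
\end{lem}
\begin{proof}
For non empty $V\subseteq X$ and $y\in Y$, let $g_V(y)$ be the largest
$\theta$ such that $\{x\in V:f(x,y)\geq\theta\}$ has the same rank $R_\delta$
as $V$. As $V$ is finite, this number exists and is a value of $f$. Let
\begin{align*}
  V_y^+&=\{x\in V:f(x,y)>g_V(y)\},\\
  V_y^-&=\{x\in V:f(x,y)\leq g_V(y)-\delta\}.
\end{align*}
Both sets have smaller rank than $V$: the first by maximality of $g_V(y)$,
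and the second because otherwise $R_\delta(V)\geq R_\delta(V)+1$.

A \emph{state} consists of a partition of $X$ and of a set $V(x)\ni x$ for
each $x$, depending only on the class of $x$. At the root we begin with the
trivial partition and $V(x)=X$. At any other inner node $u$ we begin with the
final state of $u^-$. We then repeat the following step for as long as
possible. Choose $y$ such that the sets $Z^\pm=\{x:x\in V(x)_y^\pm\}$ satisfy
\[
  p=\mu_u(Z^+\cup Z^-)>\eta .
\]
Refine the partition by $Z^+$, $Z^-$ and the rest of $X$. Replace $V(x)$ with
$V(x)_y^\pm$ for $x\in Z^\pm$, and leave it unchanged otherwise.

Each step decreases $\int R_\delta(V(x))\,d\mu_u(x)\geq0$ by at least $p$, so
the process stops. In the final state at $u$, let $\cP_u$ be the partition,
$g_u(x,y)=g_{V(x)}(y)$ and $\rho_u(x)=R_\delta(V(x))$. Then (ii) holds
because no further step is possible.

Let $p_u$ be the sum of the numbers $p$ over the steps performed at $u$.
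Setting $\rho_{u^-}=d(\delta)$ at the root, we have
$p_u\leq\int\rho_{u^-}\,d\mu_u-\int\rho_u\,d\mu_u$. By the martingale
identity, the averages of these differences over successive levels telescope.
Hence $\Sigma[p_u]\leq d(\delta)$, and (iii) follows.

The partition into three sets used in a single step has entropy at most
\[
  p\log(2/p)-(1-p)\log(1-p)\leq p\log(2e/p)\leq p\log(2e/\eta).
\]
Therefore $H_{\mu_u}(\cP_u\mid\cP_{u^-})\leq p_u\log(2e/\eta)$, which gives
(i).
\end{proof}

Using this lemma with $\eta$ a power of $\delta$ would lose a factor
$\log(1/\delta)$. We avoid the loss by combining several scales, and allowing
larger exceptional sets at the finer ones.

\begin{lem}
\label{lem:Scales}
Let $\mu$ be a martingale on $X$. There are filtrations $\cP^0,\cP^1,\dots$,
each refining the previous one, such that $\cP^0$ is trivial,
\[
  \cost(\cP^s)\leq2\sum_{j=1}^s(s+1-j)(s+2-j)\,d(2^{-j}),
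\]
and for every inner node $u$ and every $y$,
\[
  \bigl\|f(\cdot,y)-\bE_{\mu_u}[f(\cdot,y)\mid\cP^s_u]\bigr\|_{L^2(\mu_u)}^2
  \leq\tfrac32\,4^{-s}.
\]
\end{lem}
\begin{proof}
For $j,k\geq1$ let $\cP^{j,k}$ be given by Lemma~\ref{lem:Approx} with
$\delta=2^{-j}$ and $\eta=8^{-k}$. Its cost is at most $4k\,d(2^{-j})$. Let
$\cP^s$ be the common refinement of those $\cP^{j,k}$ with $j+k\leq s+1$. The
bound on the cost follows by summation.

Fix $u$ and $y$. Let $x,x'$ be obtained by choosing a class of $\cP_u^s$
according to $\mu_u$, and then two independent points according to $\mu_u$
conditioned on that class. Let $D=|f(x,y)-f(x',y)|$. The squared norm in the
statement equals $\frac12\bE[D^2]$.

For $1\leq j\leq s$, the points $x,x'$ lie in the same class of
$\cP_u^{j,s+1-j}$, and each has law $\mu_u$. By Lemma~\ref{lem:Approx}(ii),
the probability that $D\geq2^{-j}$ is at most $2\cdot8^{j-s-1}$. Since
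$D\leq1$, we have
$D^2\leq4^{-s}+\sum_{j=1}^s4^{1-j}\mathbf 1_{\{D\geq2^{-j}\}}$. Thus
\[
  \bE[D^2]\leq4^{-s}+8^{-s}\sum_{j=1}^s2^j\leq3\cdot4^{-s}.\qedhere
\]
\end{proof}

\subsection{Covariation}

We extend $f$ bilinearly to signed measures on $X$ and on $Y$.

\begin{dfn}
Let $\mu$ and $\nu$ be martingales of height $h$ on $X$ and on $Y$. Their
\emph{covariation} is $\Cov_f(\mu,\nu)=\Sigma[c_u]$, where
\[
  c_u=\max_{i,j<4}\bigl|f(\mu_{ui}-\mu_u,\ \nu_{uj}-\nu_u)\bigr|.
\]
\end{dfn}

Writing $\beta_{uj}=d\nu_{uj}/d\nu_u-1$, we have
$c_u=\max_{i,j}|\langle f,\alpha_{ui}\otimes\beta_{uj}\rangle|$, the inner
product being that of $L^2(\mu_u\otimes\nu_u)$.

\begin{prp}
\label{prp:Cov}
For all martingales of height $h$ we have $\Cov_f(\mu,\nu)\leq2^{14}W_h$.
\end{prp}
\begin{proof}
Apply Lemma~\ref{lem:Scales} to $f$ and $\mu$ to obtain filtrations $\cP^s$
of $X$, and to the transpose of $f$ and $\nu$ to obtain filtrations $\cQ^s$
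of $Y$. Fix an inner node $u$ and work in $L^2(\mu_u\otimes\nu_u)$. Let
$\Pi_s$ be conditional expectation on $\cP^s_u$ in the first variable, and
$\Pi'_s$ conditional expectation on $\cQ_u^s$ in the second. These are
commuting orthogonal projections. For $f^s=\Pi_s\Pi_s'f$ we have
\[
  \|f-f^s\|^2=\|f-\Pi_sf\|^2+\|\Pi_s(f-\Pi'_sf)\|^2\leq3\cdot4^{-s}.
\]
Hence $\|f-f^s\|\leq2^{1-s}$, and as the partitions are nested,
$\|f^s-f^{s-1}\|\leq\|f-f^{s-1}\|\leq2^{2-s}$.

For $L\geq0$ write $f=f^0+\sum_{s=1}^L(f^s-f^{s-1})+(f-f^L)$, and take the
inner product with $\alpha_{ui}\otimes\beta_{uj}$. The constant $f^0$
contributes nothing. In the term of index $s$ we may replace
$\alpha_{ui}\otimes\beta_{uj}$ with its image under $\Pi_s\Pi_s'$, whose norm
is at most $\sqrt{e_u(\cP^s)e_u(\cQ^s)}$. In the last term we use
$\|\alpha_{ui}\otimes\beta_{uj}\|\leq3$. We obtain
\[
  c_u\leq6\cdot2^{-L}
  +\sum_{s=1}^L2^{2-s}\,\frac{e_u(\cP^s)+e_u(\cQ^s)}2 .
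\]
Now sum over $u$, using Lemmas~\ref{lem:Entropy} and~\ref{lem:Scales} and the
identity $\sum_{m\geq0}2^{-m}(m+1)(m+2)=16$:
\begin{equation}
  \label{eq:Chain}
  \Cov_f(\mu,\nu)\leq6h2^{-L}+2^{12}\sum_{j=1}^L2^{-j}r(2^{-j}).
\end{equation}

If $r(2^{-j})\leq h$ for all $1\leq j\leq L$, then the last sum is at most
$2W_h$, since
\[
  2^{-j}r(2^{-j})\leq2\int_{2^{-j-1}}^{2^{-j}}
  \min\bigl(r(\delta),h\bigr)\,d\delta .
\]
If this condition holds for every $L$, let $L\to\infty$ in \eqref{eq:Chain}.
Otherwise take the largest $L\geq0$ for which it holds. Then
$w_h\geq2^{-L-1}$, so $h2^{-L}\leq2hw_h\leq2W_h$. In either case the
covariation is at most $(12+2^{13})W_h$.
\end{proof}

\section{Ladders in the randomisation}
\label{sec:Ladders}

Let $T$ be a classical or continuous theory, not necessarily complete, and
let $\varphi(x,y)$ be a formula with values in $[0,1]$. We need only the
following about $T^R$.

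\begin{fct}[{\cite[Section~3]{BY}}]
\label{fct:Rep}
For every model of $T^R$ there are a probability space $\Omega$ and models
$\cM_\omega\vDash T$, for $\omega\in\Omega$, such that the elements of the
main sort are sections $\omega\mapsto\ra(\omega)\in M_\omega$ and
\[
  \Ex{\varphi(\ra,\rb)}
  =\int_\Omega\varphi^{\cM_\omega}\bigl(\ra(\omega),\rb(\omega)\bigr)\,d\omega,
\]
the integrand being measurable. Conversely, if $\cM\vDash T$ and $\Omega$ is
atomless, then the measurable maps $\Omega\to M$ with finite range represent
elements of a model of $T^R$, in which the same identity holds.
\end{fct}

For $n\geq2$, let $\eps_n(\varphi)$ be the supremum of those $\eps\geq0$ for
which $\Ex{\varphi}$ has an $\eps$-ladder of length $n$ in some model of
$T^R$. Let $N_\varphi(\eps)$ be the supremum of the lengths of its
$\eps$-ladders. Let $K_h(\varphi)$ be the supremum of
$\Cov_\varphi(\mu,\nu)$ over all finitely supported martingales of height $h$
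in models of $T$.

\subsection{From ladders to martingales}

A ladder yields a fixed amount of covariation at each dyadic scale. To see
this we average over translations of the grid, an idea borrowed from
Petermichl's representation of the Hilbert transform \cite{Pe}.

\begin{lem}
\label{lem:Ladder}
For $h\geq1$ we have $h\,\eps_{2^h}(\varphi)\leq12K_h(\varphi)+24w_1$.
\end{lem}
\begin{proof}
Let $n=2^h$ and let $(\ra_i,\rb_i)_{i<n}$ be an $\eps$-ladder, represented as
in Fact~\ref{fct:Rep}. Extend it periodically to all $i\in\mathbb Z$, and set
\begin{gather*}
  G(k)=\frac1n\sum_{z<n}
  \bigl(\Ex{\varphi(\ra_z,\rb_{z+k})}-\Ex{\varphi(\ra_{z+k},\rb_z)}\bigr),\\
  S^q_m=\frac1{m^2}\sum_{i,j<m}G(qm+j-i).
\end{gather*}
The function $G$ is odd, $|G|\leq2w_1$, and $\eps\leq2w_1$. For $0<k<n$, at
least $n-k$ of the terms defining $G(k)$ are at least $\eps$. It follows that
$G(k)\geq\eps-4w_1k/n$, an inequality which is trivially true for $k\geq n$
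as well. Since $S_m^1$ and $S^3_m$ only involve $0<k<4m$, we get
\begin{equation}
  \label{eq:Lower}
  \sum_{t<h}\tfrac12\bigl(S^1_{2^t}+S^3_{2^t}\bigr)\geq h\eps-16w_1 .
\end{equation}
Splitting the ranges of $i$ and $j$ in halves shows that
$4S^1_{2m}=S^1_m+2S^2_m+S^3_m$. The left hand side of \eqref{eq:Lower} is
therefore equal to
\begin{equation}
  \label{eq:Telescope}
  \sum_{t<h}\bigl(2S^1_{2^{t+1}}-S^2_{2^t}\bigr)
  =\sum_{t<h}\bigl(2S^1_{2^t}-S^2_{2^t}\bigr)+2S^1_n-2S^1_1 .
\end{equation}
The last two terms contribute at most $8w_1$. It remains to bound the sum on
the right by $12K_h(\varphi)$.

Fix $\lambda\in\{1,2\}$, $z<n$ and $\omega\in\Omega$. Attach to the root the
interval of integers $[z,z+\lambda4^h)$, and to the children of a node the
four consecutive quarters of its interval. Let $\mu_u$ and $\nu_u$ be the
laws of $\ra_i(\omega)$ and of $\rb_i(\omega)$ for $i$ uniform in the
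interval of $u$. These are martingales in $\cM_\omega$. For an inner node let
\[
  \Delta_u=\sum_{(i,j)\in\{(0,1),(1,2),(2,0)\}}
  \bigl(\varphi(\mu_{ui},\nu_{uj})-\varphi(\mu_{uj},\nu_{ui})\bigr).
\]
Each measure in this expression occurs once with each sign. We may thus
subtract $\mu_u$ from every $\mu_{ui}$, and $\nu_u$ from every $\nu_{uj}$,
without changing its value. Hence $|\Delta_u|\leq6c_u$, and
$\Sigma[|\Delta_u|]\leq6K_h(\varphi)$.

If the intervals of the children of $u$ have length $m$, then the average of
$\Delta_u$ over $z$ and $\omega$ is $2S^1_m-S^2_m$. Every $m=2^t$ with $t<h$
occurs at some level for one of the two values of $\lambda$. Therefore
$\sum_{t<h}|2S^1_{2^t}-S^2_{2^t}|\leq12K_h(\varphi)$. Together with
\eqref{eq:Lower} and \eqref{eq:Telescope}, this proves the lemma.
\end{proof}

\subsection{Preservation of stability}

\begin{thm}
\label{thm:Main}
For every theory $T$, every formula $\varphi(x,y)$ and every $h\geq1$,
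\[
  \eps_{2^h}(\varphi)\leq2^{18}\,\frac{w_1+\dots+w_h}{h}.
\]
\end{thm}
\begin{proof}
By Proposition~\ref{prp:Cov} we have $K_h(\varphi)\leq2^{14}W_h$. Apply
Lemma~\ref{lem:Ladder}, noting that $w_1\leq W_h$.
\end{proof}

If $\varphi$ is stable then $w_\ell\to0$, so $\eps_n(\varphi)\to0$ and
$\Ex{\varphi}$ is stable. This is the preservation theorem of \cite{BY}.

\begin{cor}
\label{cor:Classical}
Let $\varphi$ be a classical formula such that $\varphi$ and its transpose
have $2$-rank at most $r$. Then $N_\varphi(\eps)<2^{1+2^{18}r/\eps}$ for all
$\eps>0$.
\end{cor}
\begin{proof}
We have $W_h\leq r$, so an $\eps$-ladder of length $2^h$ forces
$h\leq2^{18}r/\eps$.
\end{proof}

In particular, suppose that $\varphi$ omits the half graph of order $k$. Then
$r=O(2^k)$ by Hodges \cite[Lemma~6.7.9]{Ho}, so
$\log N_\varphi(\eps)=O(2^k/\eps)$. The products of Keisler measures studied
in \cite{DG} are shown there to be values of $\Ex{\varphi}$, so these upper
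bounds apply to them as well.

\subsection{Optimality}

The example is a weighted form of the usual comparison of two integers by
their first differing digit.

\begin{thm}
\label{thm:Sharp}
Let $1\geq v_1\geq v_2\geq\dots\geq0$. There are a complete theory and a
formula $\varphi$, with values in $\{0,v_1,v_2,\dots\}$ in one of its models,
such that $w_\ell\leq v_\ell$ for all $\ell$, and for all $h\geq1$,
\[
  \eps_{2^h}(\varphi)\geq\frac12\,\frac{v_1+\dots+v_h}{h}.
\]
\end{thm}
\begin{proof}
Let $M$ consist of all pairs $(p,\sigma)$, where $p\in\mathbb N$ and
$\sigma=(\sigma_1,\sigma_2,\dots)$ is a binary sequence, and give $M$ the
discrete metric. Let $\varphi\bigl((p,\sigma),(q,\tau)\bigr)=v_\ell$ if
$p=q$, the sequences first differ at $\ell$, and $\sigma_\ell<\tau_\ell$. In
all other cases let the value be $0$. Let $T$ be the theory of $(M,\varphi)$.

The supremum of the margins of trees of a given height is the value of a
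sentence, so we may compute $w_\ell$ in $M$. Let $\delta>v_\ell$. Call two
elements equivalent if they have the same $p$ and the same first $\ell-1$
digits. If $x$ and $x'$ are equivalent, then $\varphi(x,y)$ and
$\varphi(x',y)$ are either equal or both in $[0,v_\ell]$, so they differ by
less than $\delta$. By induction, a set of rank $R_\delta\geq k$ meets at
least $2^k$ classes.

Suppose that $y$ and $\theta$ witness $R_\delta(M)\geq\ell$. Then
$\theta\geq0$, so $\{x:\varphi(x,y)>v_\ell\}$ has rank at least $\ell-1$. But
all members of this set have the same first coordinate as $y$, and none is
equivalent to $y$. The set thus meets fewer than $2^{\ell-1}$ classes, a
contradiction. The same argument applies to the transpose, so
$w_\ell\leq v_\ell$.

Now write $i<2^h$ in binary as $i_1\dots i_h$, most significant digit first,
and let $i_k=0$ for all other integers $k$. Let $t$ be a random integer,
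uniform in $[1-h,h-1]$. Let $\ra_i=\rb_i=(p,\sigma)$, where $p$ is the number
with digits $i_1\dots i_t$ (zero if $t\leq0$) and $\sigma_\ell=i_{t+\ell}$.

If $i\geq j$ then $\varphi(\ra_i,\rb_j)=0$ for every $t$. If $i<j$ and they
first differ at digit $k$, then $\varphi(\ra_i,\rb_j)=v_{k-t}$ whenever
$t<k$. Each of $1,\dots,h$ occurs as $k-t$, so
$\Ex{\varphi(\ra_i,\rb_j)}\geq(v_1+\dots+v_h)/(2h-1)$.
\end{proof}

These ladders vanish on and below the diagonal. Theorem~\ref{thm:Main}
therefore remains optimal if one only considers ladders with a fixed
threshold.

\begin{cor}
For every $r\geq1$ there is a classical formula as in
Corollary~\ref{cor:Classical} with
$N_\varphi(\eps)\geq2^{\lfloor r/(2\eps)\rfloor}$ for all $0<\eps\leq1/2$.
\end{cor}
\begin{proof}
Take $v_\ell=1$ for $\ell\leq r$ and $v_\ell=0$ otherwise, and use the ladder
above with $h=\lfloor r/(2\eps)\rfloor\geq r$.
\end{proof}

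\section{The exact rate}
\label{sec:Rate}

Let $a,b$ be $1$-periodic step functions on $\mathbb R$, with finitely many
steps in a period, taking values in a model of $T$. Set
\[
  \Gamma(s,t)=\varphi\bigl(a(s),b(t)\bigr)-\varphi\bigl(a(t),b(s)\bigr),
  \qquad G(v)=\int_0^1\Gamma(s,s+v)\,ds .
\]
The function $G$ is odd, $1$-periodic and Lipschitz. The improper integral
$J(a,b)=\int_0^\infty G(v)\,dv/v$ therefore converges. The partial fraction
expansion of the cotangent gives
\begin{equation}
  \label{eq:Cot}
  J(a,b)=\int_0^{1/2}G(v)\,\pi\cot(\pi v)\,dv
  =\iint\Gamma(s,t)\,\pi\cot\pi(t-s)\,ds\,dt .
\end{equation}
Here and below, double integrals are over the triangle $0<s<t<1$.

\begin{dfn}
The \emph{Hilbert constant} $\kappa(\varphi)\in[0,\infty]$ is the supremum of
$J(a,b)$ over all such $a$ and $b$.
\end{dfn}

\begin{thm}
\label{thm:Rate}
For every formula $\varphi$,
\[
  \lim_{n\to\infty}\eps_n(\varphi)\log n=\kappa(\varphi)
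  \leq2^{18}\sum_{\ell\geq1}w_\ell .
\]
\end{thm}
\begin{proof}
The inequality follows from the equality and Theorem~\ref{thm:Main}. Write
$\kappa=\kappa(\varphi)$.

For the lower bound we may assume that $\kappa>0$. Let $0<J'<J(a,b)$. Choose
$Q>1$ such that $\int_{v_0}^{v_1}G(v)\,dv/v\geq J'$ whenever $0<v_0\leq1/Q$
and $v_1\geq Q$. Let $z$ be uniform in $[0,1]$, and independently let
$\lambda\in[1/(Qn),Q]$ have uniformly distributed logarithm. For $i<n$ let
$\ra_i=a(z+\lambda i)$ and $\rb_i=b(z+\lambda i)$. If $i<j<n$ and $k=j-i$,
then
\[
  \Ex{\varphi(\ra_i,\rb_j)}-\Ex{\varphi(\ra_j,\rb_i)}
  =\frac1{\log(Q^2n)}\int_{k/(Qn)}^{kQ}G(v)\,\frac{dv}v
  \geq\frac{J'}{\log(Q^2n)} .
\]
Thus $\liminf\eps_n(\varphi)\log n\geq\kappa$.

For the upper bound we may assume that $\kappa<\infty$. Since
$\eps_n(\varphi)$ is monotone, it is enough to consider $n=2^h$. Let
$(\ra_i,\rb_i)_{i<n}$ be an $\eps$-ladder, and for $0<s<t<1$ let
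\[
  \bar\Gamma(s,t)=\Ex{\varphi(\ra_i,\rb_j)}-\Ex{\varphi(\ra_j,\rb_i)}\in[0,1],
  \qquad i=\lfloor ns\rfloor,\quad j=\lfloor nt\rfloor .
\]
For a dyadic interval $I\subseteq[0,1)$ of length $2^{-q}$, with $q\leq h$,
let $\Gamma_I$ be the restriction of $\bar\Gamma$ to $s,t\in I$, rescaled to
the whole triangle. Let
\[
  A_I=\iint\frac{\Gamma_I(s,t)}{t-s}\,ds\,dt,\qquad
  B_I=\iint\Gamma_I(s,t)\,ds\,dt .
\]
We have $\Gamma_I(s,t)\geq\eps$ when $t-s\geq2^{q-h}$, whence
\begin{equation}
  \label{eq:ALower}
  A_I\geq\eps\bigl((h-q)\log2-1\bigr).
\end{equation}

Applying \eqref{eq:Cot} in each $\cM_\omega$ and integrating over $\omega$,
we get $\iint\Gamma_I\,\pi\cot\pi(t-s)\leq\kappa$. For $0<v<1$,
\[
  \pi\cot\pi v=\frac1v-\frac1{1-v}
  +\sum_{k\geq1}\Bigl(\frac1{k+v}-\frac1{k+1-v}\Bigr)
  \geq\frac1v-\frac2{1-v},
\]
because the series is at least $-1$. The integral of $1/(1-t+s)$ over the
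part of the triangle where $1-t+s\leq\gamma$ equals $\gamma$, for
$0<\gamma\leq1$. Hence $\iint\Gamma_I/(1-t+s)$ is at most $1$, and also at
most $\gamma+B_I/\gamma$. Optimising $\gamma$, we obtain
\begin{equation}
  \label{eq:AUpper}
  A_I\leq\kappa+2\min\bigl(1,2\sqrt{B_I}\bigr).
\end{equation}

It remains to find a long interval $I$ with $B_I$ small. The average of $B_I$
over the intervals of length $2^{-q}$ is $2^q$ times the integral of
$\bar\Gamma$ over the pairs which lie in a common such interval. For given
$s<t$, the sum of $2^q$ over those $q$ for which this happens is at most
$2/(t-s)$. So the sum of these averages over $q$ is at most
$2A_{[0,1)}\leq2(\kappa+2)$. Consequently, for $1\leq D\leq h$ there are
$q<D$ and $I$ of length $2^{-q}$ with $B_I\leq2(\kappa+2)/D$. By
\eqref{eq:ALower} and \eqref{eq:AUpper},
\[
  \eps\bigl((h-D)\log2-1\bigr)\leq\kappa+4\sqrt{2(\kappa+2)/D}.
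\]
Take the supremum over ladders, let $h\to\infty$, and then let $D\to\infty$.
\end{proof}

Let us call $\varphi$ \emph{degenerate} if $T$ implies the identity
$\varphi(x,y)+\varphi(x',y')=\varphi(x,y')+\varphi(x',y)$. Equivalently, in
each model $\varphi$ is the sum of a function of $x$ and a function of $y$.

\begin{cor}
For a classical formula $\varphi$, exactly one of the following holds.
\begin{enumerate}
\item It is degenerate, and $N_\varphi(\eps)\leq1+1/\eps$.
\item It is stable and non degenerate, $0<\kappa(\varphi)<\infty$, and
\[
  N_\varphi(\eps)=\exp\frac{\kappa(\varphi)+o(1)}{\eps}
  \qquad\text{as }\eps\to0 .
\]
\item It is unstable, and $N_\varphi(\eps)=\infty$ for all $0<\eps\leq1$.
\end{enumerate}
The conclusion of \textup{(ii)} also holds for every non degenerate metric
formula with $\sum w_\ell<\infty$.
\end{cor}
\begin{proof}
If $\varphi$ is degenerate, the gap between the two ends of a ladder is the
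sum of the consecutive gaps, so $(n-1)\eps\leq1$. If $\varphi$ is classical
and unstable, constant random variables give $1$-ladders of every length.

In the remaining cases $\kappa(\varphi)<\infty$ by Theorem~\ref{thm:Rate}.
By non degeneracy there are elements of a model such that
\[
  \Delta=\varphi(a_1,b_1)-\varphi(a_1,b_0)-\varphi(a_0,b_1)
  +\varphi(a_0,b_0)>0 .
\]
On $[0,1)$, let $a(s)$ equal $a_1$ on $[0,\frac12)$ and $a_0$ elsewhere, and
let $b(t)$ equal $b_1$ on $[\frac14,\frac34)$ and $b_0$ elsewhere. Then
$G(v)=2\Delta\min(v,\frac12-v)$ on $[0,\frac12]$, so $\kappa(\varphi)>0$ by
\eqref{eq:Cot}.

Finally, let $0<\kappa'<\kappa(\varphi)<\kappa''$. For large $n$ we have
$\kappa'<\eps_n(\varphi)\log n<\kappa''$. It follows that
$\lfloor e^{\kappa'/\eps}\rfloor\leq N_\varphi(\eps)
<\lceil e^{\kappa''/\eps}\rceil$ for small $\eps$.
\end{proof}

For metric formulae, stability alone does not suffice here. Indeed,
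Theorem~\ref{thm:Sharp} with $v_\ell=1/\ell$ gives a stable formula with
$\kappa(\varphi)=\infty$.

\section{Using a single rank}
\label{sec:OneRank}

The rank $d^*$ may be much larger than $d$. We can dispense with it at the
price of a logarithm. The filtration of $Y$ is replaced by a quadratic
potential, of the kind used in proofs of the duality between $H^1$ and BMO.

\begin{thm}
\label{thm:OneRank}
There is an absolute constant $C$ such that for every formula $\varphi$ and
every $0<\eps\leq1$,
\[
  \log N_\varphi(\eps)\leq C\,\frac{1+d(\eps/500)}{\eps}\,\log\frac2\eps .
\]
\end{thm}
\begin{proof}
Let $\delta=\eps/500$ and $d=d(\delta)$, which we may assume to be finite.
Let $\mu,\nu$ be martingales of height $h$ on finite sets $X,Y$ in a model of
$T$. Take $\cP$, $g_u$ and $p_u$ from Lemma~\ref{lem:Approx} with
$\eta=\delta$, and write $e_u=e_u(\cP)$. At an inner node $u$ define the
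$\cP_u$-measurable functions
\[
  m(x)=\int g_u(x,\cdot)\,d\nu_u,\qquad
  D_i(x)=\int g_u(x,\cdot)\,d\nu_{ui}-m(x),
\]
and let $q_u=\sum_i\int D_i^2\,d\mu_u$. We have
$\|\varphi-g_u\|_{L^1(\mu_u\otimes\nu_u)}\leq2\delta$ and
$|\alpha_{ui}\otimes\beta_{uj}|\leq9$. Moreover,
$\langle g_u,\alpha_{ui}\otimes\beta_{uj}\rangle
=\int\alpha_{ui}D_j\,d\mu_u$. By the Cauchy--Schwarz inequality,
\begin{equation}
  \label{eq:OneRank}
  c_u\leq18\delta+\sqrt{e_uq_u}.
\end{equation}

To bound $q_u$, let $\Psi_u=\int m^2\,d\mu_u$ and
$\Psi'_{ui}=\int(m+D_i)^2\,d\mu_{ui}$. Since $\sum_iD_i=\sum_i\alpha_{ui}=0$
and $|2m+D_i|\leq2$,
\begin{align*}
  \sum_i\Psi'_{ui}-4\Psi_u
  &=q_u+\sum_i\int\alpha_{ui}D_i(2m+D_i)\,d\mu_u\\
  &\geq q_u-2\sqrt{e_uq_u}\ \geq\ \tfrac12q_u-2e_u .
\end{align*}
All the numbers $\Psi$ and $\Psi'$ lie in $[0,1]$. By
Lemma~\ref{lem:Approx}(iii), $|\Psi'_u-\Psi_u|\leq p_u$ at each inner node
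other than the root. Telescoping over the levels gives
$\Sigma\bigl[\frac14\sum_i\Psi'_{ui}-\Psi_u\bigr]\leq1+d$, and therefore
$\Sigma[q_u]\leq8(1+d)+4\Sigma[e_u]$.

By Lemmas~\ref{lem:Entropy} and~\ref{lem:Approx}(i),
$\Sigma[e_u]\leq32d\log(2e/\delta)$. Summing \eqref{eq:OneRank} and using
$\sqrt{e_uq_u}\leq(e_u+q_u)/2$, we obtain
\[
  K_h(\varphi)\leq18h\delta+4(1+d)+80d\log(2e/\delta).
\]
Suppose that there is an $\eps$-ladder of length $2^h$. Since
$12\cdot18\delta\leq\eps/2$, Lemma~\ref{lem:Ladder} yields
\[
  h\eps/2\leq48(1+d)+960d\log(2e/\delta)+24,
\]
and the theorem follows.
\end{proof}

By Theorem~\ref{thm:Sharp}, this bound is optimal for classical formulae up
to the factor $\log(2/\eps)$. By Corollary~\ref{cor:Classical}, that factor
can be removed when $d^*=O(d)$, for instance when $\varphi$ is symmetric. We
have not been able to decide the general case.

\begin{qst}
Is $\log N_\varphi(\eps)=O\bigl((1+d)/\eps\bigr)$, with an absolute constant,
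for all classical formulae of $2$-rank $d$?
\end{qst}

\begin{thebibliography}{99}

\bibitem{A+} N. Alon, O. Ben-Eliezer, Y. Dagan, S. Moran, M. Naor and
E. Yogev, \emph{Adversarial laws of large numbers and optimal regret in
online classification}, Proceedings of STOC 2021.

\bibitem{AB} A. Anderson and M. Benedikt, \emph{From learnable objects to
learnable random objects}, arXiv:2504.00847.

\bibitem{BY} I. Ben Yaacov, \emph{On theories of random variables}, Israel J.
Math. 194 (2013); arXiv:0901.1584.

\bibitem{BI} I. Ben Yaacov and T. Ibarluc\'ia, \emph{Stability in affine
logic}, arXiv:2503.10506.

\bibitem{BK} I. Ben Yaacov and H. J. Keisler, \emph{Randomizations of models
as metric structures}, Confluentes Math. 1 (2009), 197--223.

\bibitem{BU} I. Ben Yaacov and A. Usvyatsov, \emph{Continuous first order
logic and local stability}, Trans. Amer. Math. Soc. 362 (2010).

\bibitem{CT} G. Conant and C. Terry, \emph{Encoding orders and trees in
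real-valued functions}, arXiv:2607.21761.

\bibitem{DG} C. d'Elb\'ee and K. Gannon, \emph{Measures and stability in a
model, revisited}, arXiv:2601.00211.

\bibitem{Ho} W. Hodges, \emph{Model theory}, Cambridge University Press,
1993.

\bibitem{KP} K. Khanaki and M. Pourmahdian, \emph{Simple models of
randomization and preservation theorems}, arXiv:2408.15014.

\bibitem{KwP} S. Kwapie\'n and A. Pe\l{}czy\'nski, \emph{The main triangle
projection in matrix spaces and its applications}, Studia Math. 34 (1970).

\bibitem{Li} N. Littlestone, \emph{Learning quickly when irrelevant
attributes abound: a new linear-threshold algorithm}, Machine Learning 2
(1988).

\bibitem{MS} M. Malliaris and S. Shelah, \emph{Regularity lemmas for stable
graphs}, Trans. Amer. Math. Soc. 366 (2014); arXiv:1102.3904.

\bibitem{Pe} S. Petermichl, \emph{Dyadic shifts and a logarithmic estimate
for Hankel operators with matrix symbol}, C. R. Acad. Sci. Paris S\'er. I
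Math. 330 (2000).

\bibitem{RST} A. Rakhlin, K. Sridharan and A. Tewari, \emph{Online learning
via sequential complexities}, J. Mach. Learn. Res. 16 (2015).

\bibitem{SY} S. Srinivasan and A. Yehudayoff, \emph{The discrepancy of
greater-than}, arXiv:2309.08703.

\end{thebibliography}

\end{document}
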